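# The slope of semistable fibred surfaces of given Clifford index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp lower bound for the slope of a semistable fibred surface of large genus $g$ in terms of the gonality, or the Clifford index $c$, of its general fibre. Asymptotically the bound is $\min\{4g/(g-c),\,6\}$. For $c\le(1/3-\varepsilon)g$ we obtain it exactly, and only double covers attain it.

*Key words.* Fibration, slope, Clifford index, gonality, correspondence.

## 1. Introduction and preliminaries

Throughout, $f\colon S\to B$ is a relatively minimal fibration of a smooth complex projective surface over a curve, and its general fibre $F$ has genus $g\ge2$. It is *semistable* if all fibres are reduced and nodal. The gonality $k$ and the Clifford index $c$ of $f$ are those of $F$. They satisfy $c+2\le k\le c+3$ [CM].

We write $K_f^2$, $\chi_f=\deg f_*\omega_f$ and $e_f=e(S)-e(B)e(F)$ for the relative invariants. The following facts are standard.

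- (i) $12\chi_f=K_f^2+e_f$, and $\chi_f>0$ unless $f$ is locally trivial.
- (ii) The divisor $K_f$ and the bundles $f_*\omega_f^{m}$, $m\ge1$, are nef (Arakelov, Fujita, Viehweg).
- (iii) If $f$ is semistable, $e_f$ is the number of nodes in the fibres, and a finite base change multiplies all three invariants by its degree.
- (iv) If $f$ is not locally trivial, its *slope* $s(f)=K_f^2/\chi_f$ is at least $4(g-1)/g$ ([X], [CH]).

Equality in (iv) occurs only for hyperelliptic fibrations. A basic problem, studied in particular by Konno [K], is to find how the best lower bound grows with the Clifford index or the gonality. It is singled out as open in [CS].

At the top of the range, Konno proved $s(f)\ge6(g-1)/(g+1)$ for odd $g$ and maximal $c$. For intermediate values, Barja and Stoppino [BS] obtained
$$s(f)\ge 4\,\frac{g-1}{g-[m/2]},\qquad m=\min\{c,q_f\},$$
where $q_f$ is the relative irregularity. This improves on (iv) only when $q_f\ge2$, and Lu and Zuo [LZ2] later strengthened it to a bound involving $q_f$ alone.

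The work closest to ours is [LZ1] together with [CS]. Lu and Zuo give bounds increasing with the gonality, and show that the slope is at least about $9/2$ unless $F$ is a double cover. Cornalba and Stoppino, extending Barja's result on bielliptic fibrations, prove:

- (v) If $F$ is a double cover of a curve of genus $\gamma$ and $g>4\gamma+1$, then $s(f)\ge4(g-1)/(g-\gamma)$ [CS, Theorem 3.1].

These results control slopes up to about $9/2$, which corresponds to Clifford indices up to about $g/9$. We treat the whole range of $c$, for semistable fibrations of large genus. No assumption is made on the irregularity or on the generality of the fibres.

Let $\bar k$ be the least even integer $\ge k$, and let $c^*$ be the greatest odd integer $\le c$.

**Theorem 1.1.** *For every $\varepsilon>0$ there is a $g_0$ with the following property. If $f$ is a semistable, non locally trivial fibration of genus $g\ge g_0$, then either $s(f)\ge6-\varepsilon$, or*
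$$s(f)\ \ge\ 4\,\frac{g-1}{g-\bar k+3}\ \ge\ 4\,\frac{g-1}{g-c^*}.$$
*If $s(f)<6-\varepsilon$ and the first inequality is an equality, then $F$ is a double cover of a curve of genus $\bar k-3$.*

Neither alternative can be improved. For $k\le[(g+3)/2]$, let $\sigma(g,k)$ be the infimum of the slopes of semistable, non locally trivial fibrations of genus $g$ and gonality at least $k$.

**Corollary 1.2.** (a) *Fix $x<1/3$. For large $g$ and all $k$ with $3\le k\le xg$,*
$$\sigma(g,k)=4\,\frac{g-1}{g-\bar k+3}.$$
(b) *If $g\to\infty$ and $k/g\to x\in[0,1/2]$, then*
$$\sigma(g,k)\longrightarrow\min\Big\{\frac4{1-x},\ 6\Big\}.$$

So the least slope reaches $6$ already at Clifford index $g/3$, and is asymptotically constant from there on.

The proof studies the divisors
$$L_t=p_1^*K_F+p_2^*K_F-t\Delta$$
on $F\times F$, where $\Delta$ is the diagonal. If $L_t$ is ample for a large $t$, the slope is at least about $6$. In Section 2 we describe the curves for which ampleness fails. For a morphism $\pi\colon F\to\Gamma$ of degree $d$ onto a curve of genus $\gamma$, put
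$$\rho(\pi)=\frac{\deg(\text{ramification divisor})}{2g-2}=1-\frac{d(\gamma-1)}{g-1}.$$

**Theorem 1.3.** *For every integer $t\ge1$ there are $g_1$ and $D$ with the following property. If $F$ has genus $g\ge g_1$ and $L_t$ is not ample, then there is a morphism $\pi\colon F\to\Gamma$ of degree at most $D$ with $\rho(\pi)\ge2/t$.*

In Section 3 we compare the slope of a family of covers with that of the family of quotients, and deduce Theorem 1.1 by descent. Section 4 contains the examples which show sharpness.

Two limitations should be noted. The constant $g_0$ comes from a compactness argument and is not explicit. Semistability is used in Propositions 3.1 and 3.2, and we do not know whether Theorem 1.1 holds without it.

## 2. Correspondences with many fixed points

This section concerns a single curve $F$ and proves Theorem 1.3. The positivity of $L_t$ measures the Seshadri constant of the diagonal, which Hwang and To [HT] related to the gonality. We use the graph of generic points of a correspondence, as in [Kr] and [Be]. The main estimate is modelled on Bochner's method.

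**Lemma 2.1.** *If $g$ is large with respect to $t$ and $L_t$ is not ample, there is an irreducible curve $C\ne\Delta$ in $F\times F$, of degrees $a,b\ge1$ over the two factors, such that*
$$a+b\le2t^2,\qquad \phi:=C\cdot\Delta\ \ge\ \frac{(a+b)(2g-2)}{t}.$$

*Proof.* For large $g$, the divisor $L_t$ has positive square and positive degree on $\Delta$ and on the fibres of both projections. Nakai's criterion gives another irreducible curve $C$ with $L_t\cdot C\le0$. This is the bound on $\phi$.

Put $n=a+b$. Adjunction gives $C^2\ge-n(2g-2)$. The index theorem, applied in the orthogonal complement of the two fibre classes, gives
$$(\phi-n)^2\le2g\,(2ab-C^2)\le gn^2+2gn(2g-2).$$
Hence
$$n\Big(\frac1t-\frac1{2g-2}\Big)^2\le\frac{gn}{(2g-2)^2}+\frac g{g-1},$$
and $n\le2t^2$ for large $g$. ∎

Let $\widetilde C$ be the normalization of $C$, with projections $p_1,p_2$ of degrees $a,b$. Let $\mathbb K$ be an algebraic closure of $\mathbb C(F)$. We form a directed graph. Its vertices are the nonconstant points of $F(\mathbb K)$, and each nonconstant point $e\in\widetilde C(\mathbb K)$ is an edge from $p_1e$ to $p_2e$. Every vertex has $a$ outgoing and $b$ incoming edges. Let $X$ be the connected component of the tautological point $x_0$. Our aim is to bound $|X|$.

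Any finite set of vertices and edges is defined over $\mathbb C(T)\subset\mathbb K$, for a smooth curve $T$ of some degree $N$ over $F$. We identify them with their graphs in $F\times T$ and $\widetilde C\times T$, and put
$$w(x)=\frac{\deg(x\colon T\to F)}N,\qquad Q(x,y)=-\frac{x\cdot y}{(2g-2)N},\qquad Q'(e,e')=-\frac{e\cdot e'}{(2g-2)N}.$$
These numbers do not depend on $T$, and $w(p_2e)=\frac ba\,w(p_1e)$.

Finitely supported real functions on vertices, or on edges, are then real divisors, and we extend $Q,Q'$ to them bilinearly. Write $Q(u)=Q(u,u)$ and $\|u\|^2=\sum w(x)u(x)^2$. Set
$$A=p_{2*}p_1^*,\qquad A^\top=p_{1*}p_2^*,\qquad \partial=p_2^*-p_1^*,\qquad \Lambda=a+b-A-A^\top .$$
Thus $\Lambda$ is the Laplacian of the graph. Adjunction, the index theorem and the projection formula give, in this order,
$$Q(x,x)=w(x),\qquad Q(x,y)\le0\quad(x\ne y),\tag{2.1}$$
$$Q(u)\ge-\frac1{g-1}\Big(\sum u(x)\Big)\Big(\sum w(x)u(x)\Big),\tag{2.2}$$
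$$Q(Au,u')=Q(u,A^\top u'),\qquad Q(u,\Lambda u')=Q'(\partial u,\partial u').\tag{2.3}$$

**Proposition 2.2.** *Let $u$ be a finitely supported function on $X$, and put $v(x)=\big(\sum_{p_1e=x}\partial u(e)^2\big)^{1/2}$. Then*
$$Q(u,\Lambda u)\ \ge\ Q(v)+\frac2t\,\|v\|^2.\tag{2.4}$$

*Proof.* Write $\beta=\partial u=\beta_+-\beta_-$, with $\beta_\pm\ge0$ of disjoint supports. Then
$$Q(u,\Lambda u)=Q'(|\beta|)-4Q'(\beta_+,\beta_-).$$
We bound the two terms separately.

For vertices $x,y$, consider the matrix $Q'(e,e')$ with $p_1e=x$ and $p_1e'=y$. By the projection formula, all its row and column sums equal $Q(x,y)$. If $x\ne y$ its entries are nonpositive, so by Cauchy–Schwarz it contributes at least $Q(x,y)v(x)v(y)$ to $Q'(|\beta|)$. If $x=y$ it contributes
$$Q(x,x)v(x)^2-\tfrac12\sum_{e\ne e'}Q'(e,e')\big(|\beta(e)|-|\beta(e')|\big)^2\ \ge\ Q(x,x)v(x)^2.$$
Hence $Q'(|\beta|)\ge Q(v)$.

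For the second term, we claim that
$$-Q'(e,\beta_-)\ \ge\ \tfrac1t\,w(p_1e)\,\beta(e)\qquad\text{whenever }\beta(e)\ge0.\tag{2.5}$$

Suppose first that $\pm u$ is the indicator function of a finite set $W$. Then $\beta_+$ and $\beta_-$ are, in some order, the reduced divisors obtained from $p_1^*W$ and $p_2^*W$ by removing their common part. Let $\Sigma\subset\widetilde C$ be the scheme-theoretic preimage of $\Delta$, which has length $\phi$. The maps $p_1,p_2$ agree on $\Sigma$, so $p_1^*W$ and $p_2^*W$ restrict to the same effective Cartier divisor on $\Sigma\times T$. All the points involved are nonconstant, so their local equations are nonzerodivisors on $\Sigma\times T$. We may therefore cancel the common part:
$$\beta_+|_{\Sigma\times T}=\beta_-|_{\Sigma\times T}.$$
If $e$ is a component of $\beta_+$, it follows that $\beta_-$ contains the scheme $e\cap(\Sigma\times T)$. Hence
$$e\cdot\beta_-\ \ge\ e\cdot(\Sigma\times T)=\frac{\phi\,N\,w(p_1e)}a\ \ge\ \frac{(2g-2)N\,w(p_1e)}t .$$
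This is (2.5) for $\beta(e)=1$, and the case $\beta(e)=0$ is trivial.

A general $u$ is a positive linear combination of functions $u_j$ of the form $1_{\{u\ge r\}}$ or $-1_{\{u\le-r\}}$, with $r>0$. On every edge, $\partial u_j$ is zero or has the sign of $\beta$. So $\beta_\pm$ is the same combination of the $(\partial u_j)_\pm$, and (2.5) follows.

Multiply (2.5) by $\beta(e)$ and sum, then do the same for $-u$. Adding the two results gives $-2Q'(\beta_+,\beta_-)\ge\|v\|^2/t$. ∎

**Proposition 2.3.** *There are $g_1$ and $D$, depending only on $t$, such that $|X|\le D$ whenever $g\ge g_1$.*

*Proof.* Otherwise there is a sequence of pairs $(F,C)$ with $a,b$ fixed, $g\to\infty$ and $|X|\to\infty$, where $|X|$ is allowed to be infinite. For each radius, the ball about $x_0$ has finitely many possible isomorphism types. The weight $w$ is determined by the rooted graph, and the entries of $Q$ on the ball are bounded by (2.1) and (2.2).

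A diagonal argument now gives a limit: an infinite connected directed graph, again called $X$, with a weight $w$ and a symmetric form $Q$. It satisfies (2.1), (2.4) and the first identity of (2.3). By (2.2), the limit form $Q$ is positive semidefinite. By (2.1),
$$0\le Q(u)\le2\|u\|^2-Q(|u|)\le2\|u\|^2 .$$
So $Q$ is a bounded form on $\ell^2(X,w)$. The operators $A,A^\top,\Lambda$ are bounded too, and (2.4) extends to this space.

*The case $a=b$.* Here $w=1$. Regard $Q$ as a self-adjoint operator, and let $\lambda$ be the bottom of its spectrum. It commutes with $\Lambda$ by (2.3). Since $\|v\|^2=\langle\Lambda u,u\rangle$ and $Q(v)\ge\lambda\|v\|^2$, inequality (2.4) gives
$$Q(\Lambda^{1/2}u)\ \ge\ (\lambda+2/t)\,\|\Lambda^{1/2}u\|^2 .$$
As $X$ is infinite and connected, $\Lambda$ is injective on $\ell^2$, so $\Lambda^{1/2}$ has dense image. Thus $Q\ge\lambda+2/t$, which contradicts the definition of $\lambda$.

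*The case $a\ne b$.* Let $X_n$ be the set where $w=(b/a)^n$. Edges go from $X_n$ to $X_{n+1}$. If $u$ is supported on a single $X_n$, then $\|v\|\ge\|u\|$, so
$$\tfrac2t\|u\|^2\le Q(u,\Lambda u)\le Q(u)^{1/2}\sqrt2\,\|\Lambda\|\,\|u\|.$$
Hence the norms $Q^{1/2}$ and $\|\cdot\|$ are equivalent on $\ell^2(X_n)$, uniformly in $n$.

Consider the nonzero operators $A^n\colon\ell^2(X_0)\to\ell^2(X_n)$ and $(A^\top)^n\colon\ell^2(X_n)\to\ell^2(X_0)$. They are adjoint for $Q$, so their operator norms with respect to $Q^{1/2}$ agree. They are also adjoint for the unweighted scalar product, so their operator norms with respect to $\|\cdot\|$ have ratio $(b/a)^n$. For large $n$ this contradicts the uniform equivalence. ∎

*Proof of Theorem 1.3.* The finite set $X$, of cardinality $d\le D$, is stable under $\mathrm{Gal}(\mathbb K/\mathbb C(F))$. It therefore defines a morphism $\psi\colon F\to\mathrm{Sym}^dF$. The group $\mathrm{Aut}(\mathbb K/\mathbb C)$ acts on the whole graph, transitively on vertices. So for every vertex $y$, the divisor $\psi(y)$ is the connected component of $y$.

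It follows that the induced map $\pi\colon F\to\Gamma$ onto the normalization of $\psi(F)$ has degree $d$, and that $C\subset F\times_\Gamma F$. The components of $F\times_\Gamma F$ other than $\Delta$ cut the ramification divisor on $\Delta$. Hence $\rho(\pi)\ge\phi/(2g-2)\ge2/t$. ∎

## 3. Application to the slope of semistable fibrations

From now on $f$ is semistable and not locally trivial. It is convenient to use
$$\nu(f)=\frac{e_f}{K_f^2},\qquad\text{so that}\qquad s(f)=\frac{12}{1+\nu(f)}.$$
This ratio is invariant under base change, and $\nu(f)\le5$ by (iv). When we speak of covers, $F$ denotes the geometric generic fibre. Its ground field is abstractly isomorphic to $\mathbb C$, so Theorem 1.3 applies to it.

We need three estimates. They treat, respectively, curves with $L_t$ ample, covers of curves of genus at least $2$, and curves of bounded gonality.

### Via jets along the diagonal

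The first estimate is a determinant argument of the kind used by Cornalba–Harris and Viehweg.

**Proposition 3.1.** *Let $t\ge1$ be an integer. If $L_t$ is ample for some smooth fibre of $f$, then*
$$\nu(f)\le1+\frac6t+\frac{12}{t^2}.$$

*Proof.* Let $\varphi\colon\mathcal C\to\overline{\mathcal M}_g$ be the universal curve, with dualizing sheaf $\omega$, and put $\mathbb E_m=\varphi_*\omega^m$. The classes $\lambda$, $\delta$ and $\kappa=12\lambda-\delta$ have degrees $\chi_f$, $e_f$ and $K_f^2$ on $B$. By Mumford's formula [M], $\det\mathbb E_n=\lambda+\binom n2\kappa$.

For $m\ge2$, let $\mathcal G$ be the direct image of $(\omega^m\boxtimes\omega^m)\otimes\mathcal O/I_\Delta^{tm}$ from the fibre square of $\mathcal C$. Restriction gives a map $\mathbb E_m\otimes\mathbb E_m\to\mathcal G$. For large $m$ it is surjective at the given fibre, because $H^1(mL_t)=0$ there.

Over the locus of curves with at most one node we have $\Omega_\varphi=\omega\otimes I$, where $I$ is the ideal of the nodes. This ideal is locally generated by a regular sequence, so $\mathrm{Sym}^jI=I^j$ is torsion free. The natural surjection $\mathrm{Sym}^j\Omega_\varphi\to I_\Delta^j/I_\Delta^{j+1}$ is thus an isomorphism. So the sheaf defining $\mathcal G$ has a filtration with quotients
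$$\omega^{2m+j}\otimes I^j,\qquad 0\le j<tm.$$

These sheaves have $R^1\varphi_*=0$ at a general point of each boundary divisor. To see this, restrict to a transversal arc and blow up the node, with exceptional curve $E$. The divisor $(2m+j)\omega-jE$ differs from the relative canonical divisor by $(2m+j-1)\omega-(j+1)E$. The latter is relatively ample, since on each component of the one-nodal curve the degree of $\omega$ is at least the number of branches of the node. So the relative vanishing theorem applies.

Therefore $\mathcal G$ is locally free, of rank $r$ say, on an open set which contains $\mathcal M_g$ and whose complement has codimension at least two. As $I^j$ has colength $\binom{j+1}2$, the determinant of $\mathcal G$ is the restriction of
$$\mathcal L=\sum_{j=0}^{tm-1}\Big[\lambda+\binom{2m+j}2\kappa-\binom{j+1}2\delta\Big].$$
The map $\bigwedge^r(\mathbb E_m\otimes\mathbb E_m)\to\mathcal L$ extends over the smooth stack $\overline{\mathcal M}_g$, and its pull-back to $B$ is nonzero. Its source is nef on $B$ by (ii), so $\deg_B\mathcal L\ge0$. Letting $m\to\infty$ gives
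$$\big((t+2)^3-8\big)K_f^2\ \ge\ t^3e_f.\qquad∎$$

### Via the index theorem on the fibre product

Let $\pi\colon F\to\Gamma$ have degree $d\ge2$, with $\Gamma$ of genus $\gamma\ge2$, and put $\rho=\rho(\pi)$. After a base change, $\Gamma$ is the generic fibre of a semistable fibration $h$ over $B$. Let $P_\alpha$ be the components of $F\times_\Gamma F$ other than $\Delta$, and let $a_\alpha$ be the degree of $P_\alpha$ over the first factor. Put
$$\theta_\alpha=\frac{P_\alpha\cdot\Delta}{a_\alpha(2g-2)},\qquad\theta=\max_\alpha\theta_\alpha .$$
Then $\sum a_\alpha\theta_\alpha=\rho$. In particular $\theta=\rho$ when $d=2$.

The index theorem is the main tool for double covers in [CS]. For arbitrary degree, we apply it on the surfaces swept out by the $P_\alpha$.

**Proposition 3.2.** *Either*
$$\nu(f)\le\tfrac12(1+\rho)(1+2\theta)-\theta^2,$$
*or $h$ is not locally trivial and $\nu(f)\le(1-\rho^2)\,\nu(h)$.*

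*Proof. Step 1: models.* We may assume that $\pi$, its ramification points and the $P_\alpha$ are defined over $\mathbb C(B)$. Let $\mathcal Y\to B$ be the stable model of $\Gamma$ marked by the branch points. Let $\mathcal X$ and $\mathcal P_\alpha$ be the normalizations of $\mathcal Y$ in the function fields of $F$ and $P_\alpha$.

After a further base change, Abhyankar's lemma makes these families of admissible covers of $\mathcal Y$ [HM]. Their fibres are reduced and nodal, and the covers are étale away from the marked points and the nodes. A node $xy=z^\ell$ is said to have *thickness* $\ell$. A node above it, of local degree $b$, has thickness $\ell/b$. We have
$$\omega_{\mathcal X}=\pi^*\omega_{\mathcal Y}+R,$$
where the ramification divisor $R$ is supported on disjoint sections. All these surfaces have only $A_n$ singularities, so rational intersection numbers are defined.

A *tail* is a connected subcurve of a fibre, of arithmetic genus zero, which meets the rest of the fibre in exactly one node. Tails may be nested. The numbers $e_f$ and $e_h$ are the total thicknesses of those nodes of $\mathcal X$ and $\mathcal Y$ which do not cut off a tail.

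Let $T$ be a tail of $\mathcal Y$, with node of thickness $\ell$. A *piece* is a connected component $W$ of $\pi^{-1}(T)$. Write $m$ for its degree over $T$, $p$ for its arithmetic genus, and $b_1,\dots,b_n$ for the local degrees at its boundary nodes. Then $\sum b_j=m$, and
$$\eta:=\omega_{\mathcal X}\cdot W=2p-2+n,\qquad R\cdot W=\eta+m.$$
In the sums below, $\ell,m,\eta$ depend on $W$. Distinct pieces have no common boundary node, so their intersection number is zero.

Every tail of $\mathcal X$ is a piece. Indeed, a node cuts off a tail exactly when its vanishing circle bounds a disc in a nearby smooth fibre. A circle covering a homotopically nontrivial circle is nontrivial, so the node of a tail lies over the node of a tail $T$. Every component of the preimage of the complement of $T$ has positive genus, so the tail is a single piece over $T$.

Write $\sum'$ for sums over the pieces which are tails, and $\sum''$ for sums over the other pieces. Put
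$$K=\omega_{\mathcal X}-{\sum}'\frac\ell m\,W,\qquad H=\pi^*\Big(\omega_{\mathcal Y}-\sum_T\ell\,T\Big).$$
These are the pull-backs of the dualizing sheaves of the stable models of $f$ and $h$. So $K$ is nef, $K^2=K_f^2$ and $H^2=dK_h^2$. Moreover
$$K-H=R+{\sum}'\frac{\ell(m-1)}mW+{\sum}''\ell\,W .$$
Setting $x=K\cdot(K-H)\ge0$, we get
$$x=\omega_{\mathcal X}\cdot R-{\sum}'\frac{\ell(m-1)}m+{\sum}''\ell\eta.\tag{3.1}$$

*Step 2: a divisor on the fibre product.* Let $\mathcal P$ be the disjoint union of the $\mathcal P_\alpha$, with projections $p_1,p_2$ to $\mathcal X$. Over a ramification section of index $e$ there are $e-1$ disjoint sections of $\mathcal P$ on which $p_1=p_2$, and $p_1$ is étale along them. Let $\widehat R$ be the sum of all these sections. Then $p_{1*}\widehat R=R$ and $\widehat R^2=-\omega_{\mathcal X}\cdot R$.

For a piece $W$, let $\widehat W=p_1^{-1}W\cap p_2^{-1}W$. It has degree $m-1$ over $W$, and
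$$\widehat W^2=-\frac{m(m-1)}\ell,\qquad\widehat R\cdot\widehat W=\eta+m,\qquad\widehat W\cdot\widehat W'=0\quad(W\ne W').$$
A piece which is not a tail has $m\ge2$, so we can define
$$Z=\widehat R+{\sum}'\frac\ell m\,\widehat W+{\sum}''\frac\ell{m-1}\,\widehat W .$$
This divisor is effective, $p_{1*}Z=K-H$, and
$$Z^2=-\omega_{\mathcal X}\cdot R+{\sum}'\frac{\ell(m-1)}m+{\sum}''\ell\,\frac{2\eta+m}{m-1}.$$
Adding (3.1), we find
$$x+Z^2={\sum}''\ell\Big(\eta+\frac{2\eta+m}{m-1}\Big).\tag{3.2}$$

Each bracket in (3.2) is at least $\sum_j1/b_j$. If $p\ge1$, this holds because $\eta\ge n$. If $p=0$, then $n\ge2$ and the bracket equals $n-1+\frac{2n-3}{m-1}$. By convexity, $\sum1/b_j\le n-1+\frac1{m-n+1}$, and the claim follows from
$$(2n-3)(m-n+1)\ge(n-1)(m-n+1)\ge m-1.$$

So (3.2) bounds the total thickness of the boundary nodes of the pieces which are not tails. Every other node contributing to $e_f$ lies over a node contributing to $e_h$. Hence
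$$e_f\le d\,e_h+x+Z^2.\tag{3.3}$$

*Step 3: the index theorem.* Let $Z_\alpha=Z|_{\mathcal P_\alpha}$ and $x_\alpha=p_1^*K\cdot Z_\alpha$. Then $x_\alpha\ge0$ and $\sum x_\alpha=x$. The divisor $Z_\alpha-\theta_\alpha p_1^*K$ has degree zero on the fibres of $\mathcal P_\alpha$, so its square is nonpositive. Thus
$$Z^2\le\sum_\alpha\big(2\theta_\alpha x_\alpha-a_\alpha\theta_\alpha^2K^2\big)\le2\theta x-\theta^2K^2 .$$

In the same way $(H-(1-\rho)K)^2\le0$ on $\mathcal X$. With $y=H^2/K^2$, this reads
$$\frac x{K^2}\le\frac12\Big(1+\rho-\frac y{1-\rho}\Big).$$
In particular $0\le y\le1-\rho^2$. Substituting in (3.3),
$$\nu(f)\le\nu(h)\,y+\frac{1+2\theta}2\Big(1+\rho-\frac y{1-\rho}\Big)-\theta^2,$$
where $y=0$ and the first term is absent if $h$ is locally trivial. The right side is affine in $y$. Its values at $y=0$ and $y=1-\rho^2$ give the two alternatives. ∎

### Via Xiao's method

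The last estimate is a weak form of a result of Lu and Zuo ([LZ1], [LZ2, §3]). We include a short version of their argument.

**Lemma 3.3.** *If $F$ is not a double cover of a curve of genus less than $g/4$, then*
$$s(f)\ge\frac{25}3\cdot\frac{g-1}{2g+3}.$$

*Proof.* Let $\mathcal E_1\subset\dots\subset\mathcal E_n$ be the Harder–Narasimhan filtration of $f_*\omega_f$. Let $r_i$ be the ranks and $\mu_1>\dots>\mu_n\ge\mu_{n+1}=0$ the slopes of the quotients, so that $\chi_f=\sum r_i(\mu_i-\mu_{i+1})$. Let $d_i$ be the degree of the moving part of the linear system induced by $\mathcal E_i$ on $F$. Xiao's inequalities [X] give
$$K_f^2\ge2\sum d_i(\mu_i-\mu_{i+1}),\qquad K_f^2\ge(2g-2)\mu_1 .$$
Let $m_i$ be the rank of the image of $\mathrm{Sym}^2\mathcal E_i$ in the nef bundle $f_*\omega_f^2$. Every quotient of this image has slope at least $2\mu_i$, so
$$K_f^2+\chi_f=\deg f_*\omega_f^2\ge2\sum m_i(\mu_i-\mu_{i+1}).$$

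We claim that $d_i+m_i\ge\frac{14}3r_i-5$. We always have $m_i\ge2r_i-1$, which settles the case $r_i=1$. Otherwise, consider the map defined by $\mathcal E_i$ on $F$.

- If it is birational, Clifford's theorem gives $d_i\ge2r_i-2$, and Castelnuovo's lemma gives $m_i\ge3r_i-3$.
- If it has degree at least $3$, then $d_i\ge3r_i-3$.
- If it has degree $2$, its image has geometric genus $\gamma\ge g/4$. Either $d_i\ge4r_i-4$, or the system on the image is nonspecial and $2g-2\ge d_i\ge2(r_i+\gamma-1)$. In the latter case $r_i\le3\gamma$, so $d_i\ge\frac83r_i-2$.

The claim holds in each case. Therefore $K_f^2+\frac12\chi_f\ge\frac{14}3\chi_f-5\mu_1$, and the lemma follows from the bound on $\mu_1$. ∎

### Proof of Theorem 1.1

Since $k\ge c+2$, we have $\bar k-3\ge c^*$, which gives the second inequality. The first is equivalent to
$$\nu(f)\le\nu_0(f):=2-3\,\frac{\bar k-4}{g-1}.$$
Call $f$ *bad* if $\nu(f)>\nu_0(f)$, or if $\nu(f)=\nu_0(f)$ and $F$ is not a double cover of a curve of genus $\bar k-3$. If bad fibrations have bounded genus, there is nothing to prove. Otherwise let $\nu_\infty\le5$ be the upper limit of $\nu(f)$ over all bad fibrations as $g\to\infty$. We must show that $\nu_\infty\le1$.

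Suppose that $\nu_\infty>1$. Take a sequence of bad fibrations with $g\to\infty$ and $\nu(f)\to\nu_\infty$. All statements below refer to members of sufficiently large genus. Fix an integer $t\ge2$ with $1+6/t+12/t^2<\nu_\infty$. By Proposition 3.1 and the openness of ampleness, $L_t$ is not ample on $F\times F$.

*Choice of the cover.* We distinguish two cases.

(A) If $F$ has an involution with at least $(2g-2)/t$ fixed points, let $\pi$ be the quotient map. Then $d=2$ and $\theta=\rho\ge1/t$.

(B) Otherwise, let $\pi$ be given by Theorem 1.3, so that $d\le D$ and $\rho\ge2/t$. In this case $\theta\le\rho/2$. Indeed, if $\theta_\alpha>\rho/2$, then $a_\alpha=1$ and $P_\alpha$ is the graph of an automorphism. The graph of its inverse has the same value of $\theta_\alpha$, so it must coincide with $P_\alpha$. We would then have an involution as in (A).

*The quotient has genus $\gamma\ge2$.* Suppose that $\gamma\le1$. In case (A), $F$ is hyperelliptic or bielliptic, and $f$ is not bad by (iv) and (v). In case (B) we have $k\le2D$, so badness gives $s(f)\le4+o(1)$. But a double cover of a curve of genus less than $g/4$ has $\rho>1/2$, and is excluded in case (B). So Lemma 3.3 gives $s(f)\ge25/6-o(1)$, a contradiction.

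*The first alternative of Proposition 3.2 fails.* Let $k'$ be the gonality of $\Gamma$. Then $k\le dk'$ and $k'\le(\gamma+3)/2$.

In case (A) we have $\bar k\le2k'\le\gamma+3$. The first alternative would give
$$\nu(f)\le\tfrac12+\tfrac32\rho=2-3\,\frac{\gamma-1}{g-1}\le\nu_0(f),$$
with equality at the end only if $\gamma=\bar k-3$. So $f$ would not be bad.

In case (B) we have $\bar k-4\le\frac12(1-\rho)(g-1)+2D$. The bound in the first alternative increases with $\theta$ on $[0,\rho/2]$, so it would give
$$\nu(f)\le\tfrac12+\rho+\tfrac14\rho^2\le\tfrac12+\tfrac54\rho<\tfrac12+\tfrac32\rho-\frac{6D}{g-1}\le\nu_0(f).$$
Again $f$ would not be bad.

*Descent.* We are left with
$$\nu(f)\le(1-\rho^2)\,\nu(h),\qquad\rho\ge1/t.$$
Since $\nu(f)>1$ and $\nu(h)\le5$, we have $1-\rho\ge1/10$. As $d$ is bounded, it follows that $\gamma\to\infty$. Moreover $\liminf\nu(h)>\nu_\infty$. By the definition of $\nu_\infty$, the fibrations $h$ are eventually not bad, so
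$$\nu(h)\le2-3\,\frac{k'-4}{\gamma-1}.$$
Using $(1-\rho)/(\gamma-1)=d/(g-1)$, we conclude that
$$\nu(f)\le2(1-\rho^2)-3(1+\rho)\frac{d(k'-4)}{g-1}\le2-\frac2{t^2}-3\,\frac{k-8d}{g-1}<\nu_0(f)$$
for large $g$. This contradicts the badness of $f$. ∎

## 4. Examples

Both constructions below are known. We check that they attain the two bounds of Theorem 1.1.

**Example 4.1.** This family is due to Barja (see [CS, Example 4.1] and [BS, Example 4.1]). Let $\gamma$ be odd, let $g\ge3\gamma+2$, and let $\Gamma$ be a general curve of genus $\gamma$. Choose a line bundle $M$ of degree $g-2\gamma+1$ on $\Gamma$. Let $S$ be the double cover of $\Gamma\times\mathbb P^1$ branched along a general member of the very ample system $|M^2\boxtimes\mathcal O(2)|$.

The branch curve is simply ramified over $\mathbb P^1$, so $f\colon S\to\mathbb P^1$ is semistable of genus $g$. The double cover formulas give
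$$K_f^2=4(g-1),\qquad\chi_f=g-\gamma.$$

By the Castelnuovo–Severi inequality, a map $F\to\mathbb P^1$ which does not factor through $\Gamma$ has degree at least $g-2\gamma+1\ge\gamma+3$. Since $\Gamma$ has gonality $(\gamma+3)/2$, we get $k=\bar k=\gamma+3$. Then $c$ is $\gamma$ or $\gamma+1$, so $c^*=\gamma$. Both inequalities of Theorem 1.1 are equalities.

**Example 4.2.** Take a Lefschetz pencil of hyperplane sections of a K3 surface in $\mathbb P^g$ whose Picard group is generated by the hyperplane class. The resulting fibration is semistable, with
$$K_f^2=6(g-1),\qquad\chi_f=g+1.$$
Its smooth fibres have maximal gonality $[(g+3)/2]$ by Lazarsfeld's theorem [L]. So no lower bound on the gonality forces the slope above $6$.

*Proof of Corollary 1.2.* For (a), apply Theorem 1.1 with $6-\varepsilon>4/(1-x)$, and take $\gamma=\bar k-3$ in Example 4.1. In (b), the lower bound is Theorem 1.1. The upper bound comes from Example 4.1 if $x<1/3$, and from Example 4.2 if $x\ge1/3$. ∎

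**Remark 4.3.** The two examples meet exactly. At the endpoint $g=3\gamma+2$ of Example 4.1, the slope $4(g-1)/(g-\gamma)$ equals the slope $6(g-1)/(g+1)$ of Example 4.2.
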